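\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\mat}{mat}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\defi}{def}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\NN}{\mathcal N}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Squarefree powers of edge ideals of arbitrary graphs}
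\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be any finite simple graph. We prove that, in each multidegree, the
Betti numbers of all the squarefree powers $I(G)^{[k]}$ together form the Betti
table of a single graded module, whose presentation is read off from the
matchings of $G$. We also determine, within a factor of three, the exponent
after which $\reg(I(G)^{[k]})-2k$ stays below a given value. In particular, the
exponent from which all squarefree powers have linear resolution lies between
$\max\{r,d\}$ and $r+2d$, where $r=\reg(S/I(G))$ and $d$ is the largest size of
a disconnected matching.
\end{abstract}

\maketitle

\section{Introduction}

Let $I(G)$ be the edge ideal of a finite simple graph $G$ on $n$ vertices, in a
polynomial ring $S$ in $n$ variables over a field $\Bbbk$. Its $k$th
\emph{squarefree power} $I(G)^{[k]}$ is generated by the products of $k$
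pairwise disjoint edges. It is nonzero as long as $k$ does not exceed the
matching number $\mat(G)$. Since the work of Bigdeli, Herzog and Zaare-Nahandi
\cite{BHZ} and of Erey, Herzog, Hibi and Saeedi Madani \cite{EHHM}, a main goal
has been to describe the regularity of these ideals, and to decide which of them
have linear resolution.

For forests, matchings answer both questions. Erey and Hibi \cite{EH} introduced
$k$-admissable matchings, used them to bound $\reg(I(G)^{[k]})$, and
characterized the linear squarefree powers. Crupi, Ficarra and Lax \cite{CFL}
proved that the bound is always attained. Exact formulas are also known for
block graphs \cite{CDRS} and for cycles \cite{DRS}. The inequality
$\reg(I(G)^{[k]})\le\mat(G)+k$ was conjectured in \cite{EHHM} and proved for
several classes, including bipartite graphs, in \cite{SF}. Navarra, Qureshi and
Terai \cite{NQT} characterized linear first syzygies for all graphs, and linear
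resolutions for graphs with triangle-free complement. For ordinary powers,
Dupont Garc\'ia \cite{D} and H\`a \cite{H} recently proved that the large powers
have linear resolution exactly when $G$ is gap-free. The squarefree problem is of
a different kind, because the last nonzero squarefree power of every graph has
linear resolution \cite{BHZ}. The question is where linearity begins.

In this article we make no assumption on $G$. Our first main result
(Theorem~\ref{thm:module}) says that the Betti numbers of the different
squarefree powers are parts of one resolution. Put
$\bar R=\Bbbk[y_1,\dots,y_n]/(y_1+\dots+y_n)$, a polynomial ring in $n-1$
variables.

\begin{theorem}\label{intro:module}
For every graph $G$ on $n\ge1$ vertices there is a finitely generated graded
$\bar R$-module $\NN(G)$ such that
\[
b^{\bar R}_{i,-k}(\NN(G))=b_{n-2k-i,\,n}(I(G)^{[k]})
\qquad\text{for all } i\ge0 \text{ and } k\ge1,
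\]
and $\NN(G)$ has no other nonzero Betti numbers.
\end{theorem}

The generators of $\NN(G)$ are the vertex sets of matchings. The exponent of the
power becomes the internal degree, and the distance from the linear strand
becomes the homological degree. Passing to induced subgraphs covers all
multidegrees. Every restriction on Betti tables of modules therefore relates the
different squarefree powers. The simplest one already yields the inequality
conjectured in \cite{EHHM}; see Corollary~\ref{cor:propagate}.

Our second main result concerns regularity. Write $r(G)=\reg(S/I(G))$. In
Section~\ref{sec:spread} we introduce \emph{$j$-spread matchings} and a number
$\sigma(G,j)$, which is computed from these matchings and from first powers of
induced subgraphs. In Theorem~\ref{thm:main} we prove:

\begin{theorem}\label{intro:rows}
Let $2\le j\le r(G)$, and let $\lambda(G,j)$ be the largest $k$ with
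$\reg(I(G)^{[k]})\ge2k+j-1$. Then
\[
\sigma(G,j)\le\lambda(G,j)+j-1\le3\,\sigma(G,j).
\]
\end{theorem}

For $j>r(G)$ there is no such $k$. We do not obtain an exact formula, and the
lower bound is not one: by Example~\ref{ex:C7}, the best constant in the upper
bound lies between $3/2$ and $3$.

The case $j=2$ locates the beginning of linearity. Let $\dis(G)$ be the largest
size of a matching whose vertices induce a disconnected subgraph, and put
$\dis(G)=0$ if there is no such matching. Theorem~\ref{thm:linear} reads:

\begin{theorem}\label{intro:linear}
Let $G$ be a graph with an edge. Let $k_0(G)$ be the least positive integer such
that $I(G)^{[k]}$ has linear resolution whenever $k_0(G)\le k\le\mat(G)$. Then
\[
\max\{r(G),\dis(G)\}\le k_0(G)\le r(G)+2\dis(G).
\]
\end{theorem}

That disconnected matchings obstruct linearity goes back to
\cite[Section~5]{EH}. The upper bound says that, up to a constant factor, the
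only other obstruction is the regularity of $I(G)$ itself.

Two ingredients come from earlier work. The complexes in Lemma~\ref{lem:conc}
were studied by Ghosh and Selvaraja \cite{GS}, and that lemma is the Alexander
dual of a result of Wang and Lu \cite[Lemma~3.1]{WL}; we include a direct proof.
Separating a vertex set $B$ from the graph outside its closed neighborhood is
also the pattern of the depth formula for ordinary powers in \cite{WL}. The
complex in Section~\ref{sec:module} was suggested by the spinor description of
delta-matroids, for which see \cite{ELS}.

\section{Preliminaries}

\subsection{Definitions and notations}

Let $G$ be a graph on the vertex set $V$. For $W\subseteq V$, we write $G[W]$
for the induced subgraph, $\nu(W)=\mat(G[W])$, and $N[W]$ for the union of $W$
and its neighbors. Let $D(W)$ be the set of vertices of $W$ missed by some
maximum matching of $G[W]$. We abbreviate $W\cup\{x\}$ and $W\setminus\{x\}$ to
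$W+x$ and $W-x$. The number of connected components of $G$ is $c(G)$. A graph is
\emph{factor-critical} if deleting any one vertex leaves a graph with a perfect
matching. The graph $G/B$ is obtained by contracting $B$ to one vertex. If $G$
has no edges, or no vertices, then $r(G)=0$.

A family $\PP$ of subsets of a finite set is \emph{convex} if
$X\subseteq Y\subseteq Z$ and $X,Z\in\PP$ imply $Y\in\PP$. Its cochain complex
$C(\PP)$ has as a basis the exterior monomials $e_X$ with $X\in\PP$, and $e_X$
has degree $|X|$. The differential is multiplication by $\sum_xe_x$, with the
terms outside $\PP$ discarded. We write $H^p(\PP)$ for the cohomology and
$h^p(\PP)$ for its dimension over $\Bbbk$. If $\PP$ is a simplicial complex,
then $H^p(\PP)=\tilde H^{p-1}(\PP;\Bbbk)$. A family closed under adding and
removing one fixed element is acyclic.

For an integer $m$, put
\[
\Delta_m(G)=\{W\subseteq V:\nu(W)\le m\},\qquad
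\Omega_m(G)=\{W\subseteq V:\nu(W)=m\}.
\]
Both $\Delta_0(G)$ and $\Omega_0(G)$ equal the independence complex $\Ind(G)$.
For a disjoint union of graphs,
\begin{equation}\label{eq:kunneth}
C(\Omega_m(G_1\sqcup G_2))=\bigoplus_{m_1+m_2=m}
C(\Omega_{m_1}(G_1))\otimes C(\Omega_{m_2}(G_2)).
\end{equation}

\subsection{Background}

The Stanley--Reisner ideal of $\Delta_{k-1}(G)$ is $I(G)^{[k]}$. For nonempty
$W$, Hochster's formula \cite[Corollary~5.12]{MS} gives
\begin{equation}\label{eq:hochster}
b_{i,W}(I(G)^{[k]})=h^{|W|-i-1}(\Delta_{k-1}(G[W])).
\end{equation}
Thus, for $k\le\mat(G)$, the number $\reg(I(G)^{[k]})-1$ is the largest $p$ such
that $H^p(\Delta_{k-1}(G[W]))\ne0$ for some $W$. Likewise, $r(G)$ is the largest
$p$ such that $H^p(\Ind(G[W]))\ne0$ for some $W$. In particular, $r$ does not
increase on induced subgraphs, and it is additive on disjoint unions.

\begin{lemma}\label{lem:fiber}
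Let $f$ be an order-preserving map from a convex family $\PP$ to a poset. If
$H^p(\PP)\ne0$, then some fiber $\PP'$ of $f$ has $H^p(\PP')\ne0$.
\end{lemma}

\begin{proof}
A linear extension of the poset filters $C(\PP)$ by subcomplexes. The successive
quotients are the complexes of the fibers.
\end{proof}

\begin{lemma}\label{lem:level}
Let $\varphi$ be an integer-valued function on the subsets of a nonempty finite
set, with $\varphi(X)\le\varphi(X+x)\le\varphi(X)+1$ for all $X$ and $x$. Then
\[
h^p(\{\varphi=m\})=h^p(\{\varphi\le m\})+h^{p-1}(\{\varphi\le m-1\}).
\]
\end{lemma}

\begin{proof}
For any $x$, the complex $\{\varphi\le m-1\}$ lies in the star of $x$ in
$\{\varphi\le m\}$. So the restriction map is zero in cohomology, and the long
exact sequence of the pair splits into short ones.
\end{proof}

We need the following standard facts. The first is immediate from the
definitions. The other two belong to the Gallai--Edmonds structure theory
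\cite[Section~3.2]{LP}.

\begin{lemma}\label{lem:GE}
Let $W\subseteq V$.
\begin{enumerate}
\item For $x\notin W$, one has $\nu(W+x)=\nu(W)+1$ if and only if $x$ has a
neighbor in $D(W)$.
\item The components of $G[D(W)]$ are factor-critical. If
$x\in W\setminus D(W)$, then each of them is also a component of $G[D(W-x)]$.
\item Let $B\subseteq W$ induce a factor-critical graph, and let $b$ be the
contracted vertex of $G[W]/B$. Then $B$ is a component of $G[D(W)]$ if and only
if $\{b\}$ is a component of the corresponding subgraph of $G[W]/B$. In that
case $\nu(W)=\mat(G[W]/B)+(|B|-1)/2$.
\end{enumerate}
\end{lemma}

For a graph $H$ on a vertex set $U$ and for $A\subseteq U$, put
\[
\varphi_H(A)=|A|+\nu(U\setminus A).
\]
Adding a vertex $x$ to $A$ raises $\varphi_H$ by one if
$x\in D(U\setminus A)$, and does not change it otherwise.

\begin{lemma}[cf.\ {\cite[Lemma~3.1]{WL}}]\label{lem:conc}
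If $H$ is connected, then $H^p(\{\varphi_H\le m\})=0$ unless $p=2m+1-|U|$.
\end{lemma}

\begin{proof}
We use induction on $|U|$, the case $|U|=1$ being clear. Fix an edge $vw$. The
star of $v$ is acyclic, so $\{\varphi_H\le m\}$ has the same cohomology as the
family of faces outside this star, namely
\[
\QQ=\QQ_m(H,v)=\{A:\varphi_H(A)=m,\ v\in D(U\setminus A)\}.
\]
For $A\in\QQ$, let $B(A)$ be the component of $H[D(U\setminus A)]$ that contains
$v$. By Lemma~\ref{lem:GE}(2), the differential preserves $B(A)$. Hence $C(\QQ)$
is the direct sum of the complexes $C(\QQ^B)$, where
$\QQ^B=\{A\in\QQ:B(A)=B\}$.

Suppose that $w\in B$, and write $|B|=2s+1$, so that $s\ge1$. By
Lemma~\ref{lem:GE}(3), the complex $C(\QQ^B)$ is a direct summand of
$C(\QQ_{m-s}(H/B,b))$. By induction, its cohomology lies in degree
$2(m-s)+1-(|U|-2s)=2m+1-|U|$.

The remaining summands make up the family
$\QQ'=\{A\in\QQ:w\notin D(U\setminus A)\}$. If $A\in\QQ'$, then $A+w\in\QQ'$.
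The sets $A\in\QQ'$ with $A-w\in\QQ'$ therefore span an acyclic subcomplex. The
quotient is spanned by the sets $A\in\QQ'$ with $w\in A$ and $A-w\notin\QQ'$.

To describe these sets, take $A\in\QQ'$ with $w\in A$, and put $W=U\setminus A$
and $W_0=W-v$. The condition $v\in D(W)$ says that $v$ has no neighbor in
$D(W_0)$. Since $w$ is adjacent to $v$, we have
$\nu(W+w)=\nu(W)+1=\nu(W_0)+1$. So $\varphi_H(A-w)=m$ and $w\notin D(W+w)$.
Consequently $A-w\notin\QQ'$ exactly when $v\notin D(W+w)$. This means
$\nu(W_0+w)=\nu(W_0)$, that is, $w$ has no neighbor in $D(W_0)$.

It follows that $A\mapsto A-w$ identifies the quotient with
$C(\QQ_{m-1}(H/vw,z))$, shifted by one, where $z$ is the contracted vertex. By
induction, its cohomology lies in degree $2(m-1)+1-(|U|-1)+1=2m+1-|U|$.
\end{proof}

\begin{corollary}\label{cor:conc}
Let $H$ be any graph on $U$. If $H^p(\{\varphi_H=m\})\ne0$, then
$|U|+p-2m\le c(H)$.
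\end{corollary}

\begin{proof}
If $H$ is connected, Lemmas~\ref{lem:level} and~\ref{lem:conc} give
$|U|+p-2m\in\{0,1\}$. The function $\varphi_H$ is additive over components, so
the general case follows from the K\"unneth formula, as in \eqref{eq:kunneth}.
\end{proof}

\section{$j$-spread matchings}\label{sec:spread}

For a matching $M$ of $G$, let $V(M)$ be its set of vertices, and put
$c(M)=c(G[V(M)])$ and $N[M]=N[V(M)]$. The empty matching is allowed.

\begin{definition}
A matching $M$ of $G$ is \emph{$j$-spread} if $c(M)+r(G-N[M])\ge j$. When such a
matching exists, we set
\begin{align*}
\spr(G,j)&=\max\{|M|:M\text{ is $j$-spread}\},\\
\sigma(G,j)&=\max\{|M|+r(G-N[M]):M\text{ is $j$-spread}\}.
\end{align*}
\end{definition}

\begin{remark}\label{rk:spread}
\begin{enumerate}
\item A $k$-admissable matching $M$ in the sense of \cite{EH} has
$c(M)\ge|M|-k+1$, so it is $(|M|-k+1)$-spread.
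\item Choosing one edge in each component of $G[V(M)]$ shows that
$c(M)+r(G-N[M])\le r(G)$. Equality holds for $M=\emptyset$. Hence $j$-spread
matchings exist if and only if $j\le r(G)$, and then
$\sigma(G,j)\ge\max\{r(G),\spr(G,j)\}$.
\item A $j$-spread matching of an induced subgraph of $G$ is $j$-spread in $G$.
\item A nonempty $2$-spread matching is either disconnected, or becomes
disconnected when an edge of $G-N[M]$ is added. Conversely, every disconnected
matching is $2$-spread. So $\spr(G,2)=\dis(G)$ if $r(G)\ge2$.
\end{enumerate}
\end{remark}

\begin{lemma}\label{lem:class}
Let $M$ be a $j$-spread matching with $j\ge1$. Then there are a nonempty set
$W\subseteq V$ and integers $m\ge0$ and $t\ge j$ such that
\[
H^{2m+t}(\Omega_m(G[W]))\ne0\qquad\text{and}\qquad m+t=|M|+r(G-N[M]).
\]
\end{lemma}

\begin{proof}
Put $s=r(G-N[M])$, and choose $W'\subseteq V\setminus N[M]$ with
$H^s(\Omega_0(G[W']))\ne0$. Let $C$ be a component of $G[V(M)]$, with $2a$
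vertices. It has a perfect matching, so $\Delta_{a-1}(C)$ is the boundary of a
simplex. By Lemma~\ref{lem:level}, $H^{2a-1}(\Omega_{a-1}(C))\ne0$. Now apply
\eqref{eq:kunneth} to $W=V(M)\cup W'$, with $m=|M|-c(M)$ and $t=c(M)+s$.
\end{proof}

\section{One resolution for all squarefree powers}\label{sec:module}

In this section $G$ is a graph on a set $V$ of $n\ge1$ vertices. Let
$R=\Bbbk[y_v:v\in V]$ with its standard grading, let $q=\sum_vy_v$, and let
$\bar R=R/(q)$. The \emph{deficiency} of $W\subseteq V$ is
$\defi(W)=|W|-2\nu(W)$.

Let $L=L(G)$ be the exterior algebra over $R$ on generators $e_v$, $v\in V$. We
give the basis element $e_W$ cohomological degree $\defi(W)$ and internal degree
$\nu(W)$. Let $\iota_v$ be the contraction dual to $e_v$, and consider the
operator
\[
\Theta=\sum_{v\in V}\bigl(e_v\wedge(\,\cdot\,)+y_v\iota_v\bigr).
\]
It satisfies $\Theta^2=q$. Adding or removing a vertex changes the deficiency by
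$\pm1$. So $\Theta=d+d'$, where $d$ raises and $d'$ lowers the cohomological
degree by one. Comparing degrees in $\Theta^2=q$ gives
\begin{equation}\label{eq:homotopy}
d^2=0,\qquad dd'+d'd=q.
\end{equation}
Explicitly,
\[
d(e_W)=\sum_{\substack{v\notin W\\ \nu(W+v)=\nu(W)}}e_v\wedge e_W
+\sum_{v\in W\setminus D(W)}y_v\,\iota_v(e_W).
\]
Thus $(L,d)$ is a finite complex $L^0\to L^1\to\cdots$ of graded free
$R$-modules, and $d$ preserves internal degree.

\begin{definition}
Put $L_i=\Hom_R(L^i,R)$. The module $\NN(G)$ is the cokernel of the transposed
map $L_1\to L_0$.
\end{definition}

So $\NN(G)$ has a generator $\varepsilon_X$ of degree $-|X|/2$ for each vertex
set $X$ of a matching. For each $W$ of deficiency one it has a relation
\[
\sum_{v\in W}\pm\,\varepsilon_{W-v}+\sum_{v\notin W}\pm\,y_v\varepsilon_{W+v}=0,
\]
where $\varepsilon_X=0$ if $G[X]$ has no perfect matching. By
\eqref{eq:homotopy}, $q$ annihilates $\NN(G)$, so it is an $\bar R$-module.

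\begin{proposition}\label{prop:acyclic}
The complex $\cdots\to L_1\to L_0$ is a free resolution of $\NN(G)$ over $R$.
\end{proposition}

\begin{proof}
We first show that the support of $H^i(L)$ has codimension at least $i$.

Attach to each monomial $y^{\mathbf a}e_W$ the set $U=W\cup\supp(\mathbf a)$.
Neither $d$ nor multiplication by a variable can make this set smaller. So $L$
has a finite filtration by $R$-subcomplexes, with one quotient $T_U$ for each
$U\subseteq V$. The complex $T_U$ is annihilated by the $y_v$ with $v\notin U$.
Over $\Bbbk[y_v:v\in U]$ it is free, with basis
\[
g_W=\Bigl(\prod_{v\in U\setminus W}y_v\Bigr)e_W\qquad(W\subseteq U),
\]
and its differential is
\[
d(g_W)=\sum_{\substack{v\in U\setminus W\\ \nu(W+v)=\nu(W)}}\pm\,y_vg_{W+v}
+\sum_{v\in W\setminus D(W)}\pm\,g_{W-v}.
\]

Reduce this complex modulo all the variables, and write $A=U\setminus W$. The
result is the direct sum over $m$ of the complexes
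$C(\{\varphi_{G[U]}=m\})$. The basis element indexed by $A$ has cohomological
degree $\defi(W)=|U|+|A|-2m$. By Corollary~\ref{cor:conc}, the reduced complex
has no cohomology in degrees greater than $c(G[U])$. By the graded Nakayama
lemma, the same holds for $T_U$.

Next, $T_U$ is the tensor product over $\Bbbk$ of the complexes $T_C$, where $C$
runs over the components of $G[U]$. Each $T_C$ is a subcomplex of $L(G[C])$ that
is also stable under $d'$. By \eqref{eq:homotopy} for $G[C]$, the form
$\sum_{v\in C}y_v$ annihilates the cohomology of $T_U$. These $c(G[U])$ linear
forms are independent. Hence, if $H^i(T_U)\ne0$, its support has codimension at
least $c(G[U])\ge i$. The claim about $H^i(L)$ follows from the filtration.

Therefore $\Ext^p_R(H^i(L),R)=0$ for $p<i$. The spectral sequence
\[
\Ext^p_R(H^i(L),R)\Longrightarrow H_{i-p}(\Hom_R(L,R))
\]
now shows that $\Hom_R(L,R)$ has no homology in positive degrees.
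\end{proof}

\begin{theorem}\label{thm:module}
For all $i\ge0$ and $k\ge1$,
\[
b^{\bar R}_{i,-k}(\NN(G))=b_{n-2k-i,\,n}(I(G)^{[k]}).
\]
For $k\le0$ the left-hand side is zero.
\end{theorem}

\begin{proof}
We have $L\otimes_R\Bbbk=\bigoplus_kC(\Omega_k(G))$, where the summand indexed by
$k$ has internal degree $k$. By Proposition~\ref{prop:acyclic} and
Lemma~\ref{lem:level},
\[
\dim\Tor_i^R(\NN(G),\Bbbk)_{-k}=h^{2k+i}(\Omega_k(G))
=\gamma_{i,k}+\gamma_{i-1,k+1},
\]
where $\gamma_{i,k}=h^{2k+i-1}(\Delta_{k-1}(G))$. On the other hand, the linear
form $q$ acts as zero on $\NN(G)$. Writing $b_{i,-k}$ for the Betti numbers over
$\bar R$, we get
\[
\dim\Tor_i^R(\NN(G),\Bbbk)_{-k}=b_{i,-k}+b_{i-1,-k-1}.
\]

The complex $\Delta_{k-1}(G)$ contains every set with at most $2k-1$ vertices,
and it is void for $k\le0$. So $\gamma_{-1,k}=0$ for all $k$. Induction on $i$
now gives $b_{i,-k}=\gamma_{i,k}$, and \eqref{eq:hochster} finishes the proof.
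\end{proof}

\begin{example}
Let $G$ consist of $s$ disjoint edges $u_1v_1,\dots,u_sv_s$. Then $\NN(G)$ is the
cyclic module $R/(y_{u_1}+y_{v_1},\dots,y_{u_s}+y_{v_s})$, generated in degree
$-s$. Over $\bar R$ it is resolved by a Koszul complex on $s-1$ linear forms.
Hence $b_{s-k,2s}(I(G)^{[k]})=\binom{s-1}{s-k}$.
\end{example}

Let us say that $(W,k)$ \emph{occupies row $i$} if
$b_{|W|-2k-i,\,W}(I(G)^{[k]})\ne0$. Row $0$ is the linear strand, and
$\reg(I(G)^{[k]})-2k$ is the largest row occupied by some $(W,k)$. By
\eqref{eq:hochster}, the pair $(W,k)$ occupies row $i$ if and only if
$H^{2k+i-1}(\Delta_{k-1}(G[W]))\ne0$.

\begin{corollary}\label{cor:propagate}
If $(W,k)$ occupies row $i\ge1$, then $(W,\ell)$ occupies row $i-1$ for some
$\ell>k$. In particular, $\reg(I(G)^{[k]})\le\mat(G)+k$ for
$1\le k\le\mat(G)$.
\end{corollary}

\begin{proof}
In the minimal graded resolution of $\NN(G[W])$, a generator of degree $-k$ at
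step $i$ requires a generator of smaller degree at step $i-1$. After $i$ such
steps we reach a nonzero squarefree power with exponent at least $k+i$. So
$k+i\le\mat(G)$.
\end{proof}

Deeper facts about resolutions transfer in the same way. We give one instance.

\begin{corollary}
Fix a nonempty $W\subseteq V$, put $B_i=\sum_kb_{|W|-2k-i,\,W}(I(G)^{[k]})$, and
suppose that $B_p\ne0$. Then $B_i-B_{i+1}+B_{i+2}-\cdots\ge i$ for $1\le i<p$.
\end{corollary}

\begin{proof}
The alternating sum is the rank of the $i$th syzygy module of $\NN(G[W])$, and
this module is not free. By the syzygy theorem \cite{EG}, a non-free $i$th
syzygy over a regular local ring containing a field has rank at least $i$.
\end{proof}

\section{Bounds for squarefree powers of edge ideals of graphs}

\subsection{The upper bound}

We replace $\Omega_m(G)$ by a larger family with the same cohomology, and divide
that family according to a greedy matching. Each part is then estimated in two
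different ways.

We view pairs $(U,A)$ of subsets of $V$ as subsets of two disjoint copies of
$V$, and put
\[
\PP=\{(U,A):|A|+\nu(U\setminus A)=m\}.
\]
The function $|A|+\nu(U\setminus A)$ is nondecreasing in both $U$ and $A$, so
$\PP$ is convex.

\begin{lemma}\label{lem:double}
For all $p$, we have $H^p(\PP)\cong H^p(\Omega_m(G))$.
\end{lemma}

\begin{proof}
Fix $A\ne\emptyset$ and $a\in A$. The family of all $U$ with $(U,A)\in\PP$ is
closed under adding and removing $a$, so it is acyclic. By
Lemma~\ref{lem:fiber}, the pairs with $A\ne\emptyset$ span an acyclic
subcomplex. The quotient is $C(\Omega_m(G))$.
\end{proof}

Fix a total order of the edges. Of two distinct matchings, call that one larger
which contains the first edge of their symmetric difference. Let $M(U)$ be the
largest matching of $G[U]$. The map $(U,A)\mapsto M(U)$ is order-preserving. Let
$\PP_M$ be its fiber over $M$. When $\PP_M\ne\emptyset$, let $G_M$ be the induced
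subgraph on the vertices $y\notin V(M)$ with $M(V(M)+y)=M$.

\begin{lemma}\label{lem:greedy}
Let $\PP_M\ne\emptyset$. Then $M(U)=M$ if and only if $U=V(M)\cup Y$ for an
independent set $Y$ of $G_M$.
\end{lemma}

\begin{proof}
Suppose that $M(U)=M$. Then $M$ is a maximal matching of $G[U]$, so
$Y=U\setminus V(M)$ is independent. Moreover, $M$ is the largest matching on
every set between $V(M)$ and $U$. Hence $Y\subseteq V(G_M)$. Since
$\PP_M\ne\emptyset$, this also shows that $M(V(M))=M$.

Conversely, let $Y$ be independent in $G_M$, and suppose that
$M(V(M)\cup Y)\ne M$. The first edge $e$ in which these two matchings differ
does not belong to $M$, and it has at most one vertex in $Y$. Together with the
earlier edges of $M$, it forms a matching larger than $M$ inside $V(M)$, or
inside $V(M)+y$ for some $y\in Y$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:first}
If $H^p(\PP_M)\ne0$, then $M$ is $(p-2m)$-spread.
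\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:fiber} to the map $(U,A)\mapsto B=U\cap N[M]$, and take a
fiber with nonzero cohomology in degree $p$. By Lemma~\ref{lem:greedy}, in this
fiber $U\setminus B$ ranges over the independent sets of $G'=G_M-N[B]$. The
vertices of $U\setminus B$ are isolated in $G[U]$. Hence
\[
|A|+\nu(U\setminus A)=\varphi_H(A),
\]
where $H$ is the graph on $V$ whose edges are those of $G[B]$.

Up to a shift by $|B|$, the complex of the fiber is therefore
$C(\{\varphi_H=m\})\otimes C(\Ind(G'))$. So $p=|B|+p_1+p_2$, where
$H^{p_1}(\{\varphi_H=m\})\ne0$ and $p_2\le r(G')$. Since
$c(H)=c(G[B])+|V\setminus B|$, Corollary~\ref{cor:conc} gives
$|B|+p_1-2m\le c(G[B])$.

Every vertex of $B$ lies in $V(M)$ or has a neighbor there, so
$c(G[B])\le c(M)$. Also, $G'$ is an induced subgraph of $G-N[M]$. Altogether,
$p-2m\le c(M)+r(G-N[M])$.
\end{proof}

\begin{lemma}\label{lem:second}
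If $H^p(\PP_M)\ne0$, then $p-m\le2|M|+r(G)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:fiber} we may fix $A$. Put $F=V(M)\setminus A$ and $h=m-|A|$.
By Lemma~\ref{lem:greedy}, the family
\[
\mathcal Y=\{Y\in\Ind(G_M):\nu(F\cup(Y\setminus A))=h\}
\]
has nonzero cohomology in degree $p-2|M|-|A|$.

Let $T$ be the Tutte matrix of $G$. This is the skew-symmetric matrix with
independent indeterminates at the edges and zeros elsewhere. Its principal
submatrix on a set $X$ has rank $2\nu(X)$; see \cite[Section~8.2]{LP}. For a
vertex $y$ of $G_M$ outside $A$, let $t_y$ be the column $y$ of $T$, restricted
to the rows in $F$. For $y\in A$, put $t_y=0$.

Order the vertices. For $Y\in\mathcal Y$, let $Y_0$ consist of those $y\in Y$ for
which $t_y$ is not in the span of the vectors attached to earlier elements of
$Y$. This is the lexicographically largest subset of $Y$ with linearly
independent vectors. So the map $Y\mapsto Y_0$ is order-preserving.

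If $Y$ is an independent set of $G_M$, the submatrix of $T$ on
$F\cup(Y\setminus A)$ has the form
\[
\begin{pmatrix}T_F&Z\\-Z^{t}&0\end{pmatrix},
\]
where the columns of $Z$ are the vectors $t_y$, $y\in Y\setminus A$. If a column
of $Z$ is a combination of the others, then deleting the corresponding row and
column does not change the rank of this matrix. Moreover, the rank is at least
twice that of $Z$. Hence
\[
\nu(F\cup(Y\setminus A))=\nu(F\cup Y_0)\ge|Y_0|.
\]

A nonempty fiber of $Y\mapsto Y_0$ therefore has $|Y_0|\le h$. It consists of all
the sets $Y_0\cup Y'$ with $Y'$ independent in a certain induced subgraph of $G$.
The vertices of this subgraph are those $y$ of $G_M-N[Y_0]$ for which $t_y$ is in
the span of the vectors attached to earlier elements of $Y_0$. So the fiber has
no cohomology above degree $h+r(G)$. By Lemma~\ref{lem:fiber},
\[
p\le2|M|+|A|+h+r(G)=2|M|+m+r(G).\qedhere
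\]
\end{proof}

\begin{theorem}\label{thm:upper}
Let $1\le k\le\mat(G)$ and $j\ge2$. If $\reg(I(G)^{[k]})\ge2k+j-1$, then
$j\le r(G)$ and
\[
\reg(I(G)^{[k]})\le k+r(G)+2\spr(G,j).
\]
\end{theorem}

\begin{proof}
Put $m=k-1$ and $p=\reg(I(G)^{[k]})-1$, so that $p-2m\ge j$. By
\eqref{eq:hochster} and Lemma~\ref{lem:level}, we have
$H^p(\Omega_m(G[W]))\ne0$ for some nonempty $W$. In view of
Remark~\ref{rk:spread}(3), we may assume that $W=V$.

By Lemmas~\ref{lem:double} and~\ref{lem:fiber}, some matching $M$ has
$H^p(\PP_M)\ne0$. Lemma~\ref{lem:first} shows that $M$ is $j$-spread. Hence
$j\le r(G)$ and $|M|\le\spr(G,j)$. Lemma~\ref{lem:second} now gives the bound.
\end{proof}

\subsection{The two-sided estimate}

The lower bound comes from Section~\ref{sec:module}.

\begin{lemma}\label{lem:lower}
Let $W\ne\emptyset$, and suppose that $H^{2m+t}(\Omega_m(G[W]))\ne0$ with
$t\ge j\ge2$. Then $\reg(I(G)^{[\ell]})\ge2\ell+j-1$ for some $\ell$ with
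$m+t-j+1\le\ell\le\mat(G)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:level}, either $(W,m+1)$ occupies row $t-1$, or $(W,m)$
occupies row $t$. In both cases some $(W,k)$ occupies a row $i\ge j-1$ with
$k+i=m+t$. Apply Corollary~\ref{cor:propagate} $i-j+1$ times.
\end{proof}

\begin{theorem}\label{thm:main}
Let $2\le j\le r(G)$, and let $\lambda(G,j)$ be the largest $k$ with
$\reg(I(G)^{[k]})\ge2k+j-1$. Then
\[
\sigma(G,j)\le\lambda(G,j)+j-1\le r(G)+2\spr(G,j)\le3\,\sigma(G,j).
\]
\end{theorem}

\begin{proof}
The first inequality follows from Lemmas~\ref{lem:class} and~\ref{lem:lower},
applied to a matching that attains $\sigma(G,j)$. The second is
Theorem~\ref{thm:upper} for $k=\lambda(G,j)$. The third is
Remark~\ref{rk:spread}(2).
\end{proof}

\begin{example}\label{ex:C7}
The complex $\Delta_1(C_7)$ of the $7$-cycle has $1,7,21,35,21$ faces of sizes
$0,1,2,3,4$, and no larger ones. It has no cohomology in degrees at most $2$, so
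its Euler characteristic gives $h^4-h^3=1$. Hence $H^4(\Omega_1(C_7))\ne0$. It is
well known that $r(C_7)=2$. The $2$-spread matchings of $C_7$ are the empty
matching, the single edges and the induced matchings of size two. Each of them
has $|M|+r(C_7-N[M])=2$.

Let $G$ be the disjoint union of $s$ copies of $C_7$. A $2s$-spread matching of
$G$ is $2$-spread in every copy, so $\sigma(G,2s)=2s$. On the other hand,
$H^{4s}(\Omega_s(G))\ne0$ by \eqref{eq:kunneth}. Lemma~\ref{lem:lower} gives
$\lambda(G,2s)+2s-1\ge3s$. So the constant $3$ in Theorem~\ref{thm:main} cannot
be replaced by a number smaller than $3/2$, even if an additive constant is
allowed.
\end{example}

\section{Squarefree powers with linear resolutions}

We now specialize to $j=2$. Recall that $k_0(G)$ is the least positive integer
from which all nonzero squarefree powers of $I(G)$ have linear resolution.

\begin{theorem}\label{thm:linear}
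Let $G$ be a graph with an edge. For $1\le k\le\mat(G)$,
\[
\reg(I(G)^{[k]})\le\max\{2k,\ k+r(G)+2\dis(G)\}.
\]
Moreover,
\[
\max\{r(G),\dis(G)\}\le k_0(G)\le r(G)+2\dis(G).
\]
\end{theorem}

\begin{proof}
If $r(G)=1$, then $\dis(G)=0$ by Remark~\ref{rk:spread}(2), and all nonzero
squarefree powers have linear resolution by Theorem~\ref{thm:upper}. If
$r(G)\ge2$, then $\spr(G,2)=\dis(G)$ and $k_0(G)=\lambda(G,2)+1$. The statements
follow from Theorems~\ref{thm:upper} and~\ref{thm:main} and
Remark~\ref{rk:spread}(2).
\end{proof}

The two bounds meet when $G$ is gap-free, that is, when $\dis(G)=0$. In this
case we obtain the regularity of every squarefree power.

\begin{corollary}
If $G$ is gap-free and $1\le k\le\mat(G)$, then
\[
\reg(I(G)^{[k]})=\max\{2k,\ k+r(G)\}.
\]
\end{corollary}

\begin{proof}
Theorem~\ref{thm:linear} gives the upper bound, and the regularity is always at
least $2k$. Let $k<r(G)$, and put $j=r(G)-k+1\ge2$. Since $\spr(G,j)=0$,
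Theorem~\ref{thm:main} gives $\lambda(G,j)=k$. Hence
$\reg(I(G)^{[k]})\ge2k+j-1=k+r(G)$.
\end{proof}

The lower bound in Theorem~\ref{thm:linear} can be strict: Example~\ref{ex:C7}
shows that $k_0(C_7)=3$, whereas $r(C_7)=\dis(C_7)=2$. For forests it is an
equality by \cite{EH}. We expect that odd cycles are the only cause of a
discrepancy, and we close with the following statement, which we have not been
able to prove.

\begin{conjecture}
Let $G$ be a bipartite graph and let $1\le k\le\mat(G)$. Then $I(G)^{[k]}$ has
linear resolution if and only if $k\ge\dis(G)$.
\end{conjecture}

\begin{thebibliography}{99}

\bibitem{BHZ} M. Bigdeli, J. Herzog, R. Zaare-Nahandi, \emph{On the index of
powers of edge ideals}, Comm. Algebra 46 (2018), 1080--1095.

\bibitem{CDRS} T. Chau, K. K. Das, A. Roy, K. Saha, \emph{Admissible matchings
and the Castelnuovo--Mumford regularity of square-free powers}, preprint, 2025.

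\bibitem{CFL} M. Crupi, A. Ficarra, E. Lax, \emph{Matchings, squarefree powers,
and Betti splittings}, Illinois J. Math. 69 (2025).

\bibitem{DRS} K. K. Das, A. Roy, K. Saha, \emph{Square-free powers of
Cohen--Macaulay forests, cycles, and whiskered cycles}, arXiv:2409.06021.

\bibitem{D} L. A. Dupont Garc\'ia, \emph{Hall filtrations of weighted graphs and
the Nevo--Peeva conjecture}, arXiv:2611.33501.

\bibitem{EHHM} N. Erey, J. Herzog, T. Hibi, S. Saeedi Madani, \emph{Matchings
and squarefree powers of edge ideals}, J. Combin. Theory Ser. A 188 (2022),
105585.

\bibitem{EH} N. Erey, T. Hibi, \emph{Squarefree powers of edge ideals of
forests}, Electron. J. Combin. 28 (2021), no.~2, P2.32.

\bibitem{ELS} C. Eur, M. Larson, H. Spink, \emph{$K$-classes of delta-matroids
and equivariant localization}, Trans. Amer. Math. Soc. 378 (2025).

\bibitem{EG} E. G. Evans, P. Griffith, \emph{The syzygy problem}, Ann. of Math.
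114 (1981), 323--333.

\bibitem{GS} R. Ghosh, S. Selvaraja, \emph{Cohen--Macaulay squarefree powers of
edge ideals of very well-covered graphs}, arXiv:2603.02824.

\bibitem{H} T. H. H\`a, \emph{The Nevo--Peeva conjecture on powers of edge
ideals}, arXiv:2611.36059.

\bibitem{LP} L. Lov\'asz, M. D. Plummer, \emph{Matching Theory}, North-Holland,
Amsterdam, 1986.

\bibitem{MS} E. Miller, B. Sturmfels, \emph{Combinatorial Commutative Algebra},
Springer, New York, 2005.

\bibitem{NQT} F. Navarra, A. A. Qureshi, N. Terai, \emph{On the linearity of
squarefree powers of edge ideals}, arXiv:2607.00838.

\bibitem{SF} S. A. Seyed Fakhari, \emph{On the Castelnuovo--Mumford regularity
of squarefree powers of edge ideals}, J. Pure Appl. Algebra 228 (2024), no.~3.

\bibitem{WL} Z. Wang, D. Lu, \emph{Depth formulas and monotonicity for powers of
edge and complementary edge ideals}, arXiv:2612.10682.

\end{thebibliography}

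\end{document}
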